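\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newcommand{\qed}{\unskip\nobreak\hfill\mbox{ $\Box$}\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lcm}{\operatorname{lcm}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}

\begin{document}

\title{Short linear relations between $p$-adic Hurwitz zeta-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the $p$-adic analogue of the Chowla--Milnor conjecture for relations
of bounded length and weight, at every sufficiently large prime power $F$.
That is, $1$ and any $m$ of the suitably normalised $p$-adic Hurwitz zeta-values
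at the integers $2,\ldots,s$ and the reduced fractions $0<a/F<1/2$ are linearly
independent over every number field of degree at most $D$, as soon as
$F\ge F_0(m,s,D)$. No condition is put on the numerators. More generally, it
suffices that the $p$-part of $F$ exceeds $F^{\epsilon}$. As an application we
obtain linear independence of Kubota--Leopoldt $L$-values for characters which
are highly ramified at $p$. The proof uses Pad\'e approximation in several
variables and a version of Roth's lemma for integer-valued polynomials.
\end{abstract}

\section{Introduction}
For an integer $k\ge2$ consider the Laurent series
$$Z_k(t)={1\over k-1}\sum_{j\ge0}{1-k\choose j}B_j\,t^{1-k-j},$$
where the $B_j$ are the Bernoulli numbers. It is the asymptotic expansion of
$\sum_{n\ge0}(t+n)^{-k}$, and it converges $p$-adically at every $x$ with
$|x|_p>1$. Up to an elementary factor, $Z_k(a/F)$ is a value of the $p$-adic
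Hurwitz zeta-function. The values at $k$ of the Kubota--Leopoldt $L$-series are
linear combinations of these numbers, see the Appendix. Throughout the paper,
$Z_k(x)$ denotes the $p$-adic value.

One expects that all linear relations between $1$ and the numbers $Z_k(x)$, with
$x$ rational, come from the translation, reflection and distribution formulas. In
particular, $1$ and the numbers
\begin{equation}\label{family}
Z_k(a/F),\qquad k\ge2,\quad 0<a<F/2,\quad \gcd(a,F)=1,
\end{equation}
should be linearly independent. This is the $p$-adic counterpart of the
conjecture of Chowla and Milnor \cite{Mil,GMR}.

Calegari \cite{Cal} proved the irrationality of $\zeta_2(2)$, $\zeta_2(3)$ and
$\zeta_3(3)$. Beukers \cite{Beu} recovered this from continued fractions of
Stieltjes, and showed that $Z_2(a/F)$ and $Z_3(a/F)$ are irrational for all
powers $F>2$ of $p$. Later work has mostly moved in the direction of higher
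weight. Sprang \cite{Spr} proved a $p$-adic Ball--Rivoal theorem, and
$\zeta_2(5)$ is now known to be irrational \cite{CDT,LSZ}. Bel \cite{Bel} showed
that $1,Z_2(1/p),\ldots,Z_s(1/p)$ are linearly independent over $\Q$ when $p$ is
large. His work was extended by Hirose, Kawashima and Sato \cite{HKS} and by
Kawashima and Po\"els \cite{KP1,KP2}.

The conjecture of Chowla and Milnor, however, is about different points. The
closest result of which we are aware is in \cite{KP1}. It deals with points
$x+\alpha_1,\ldots,x+\alpha_m$, where the denominators of the $\alpha_i$ are at
most a small power of $|x|_p$. Some restriction of this kind is inherent in these
constructions, because the numbers must be the values at a single point of
functions of a single variable. They say nothing about the three numbers
$1,Z_2(a/p),Z_2(b/p)$ when $a$ and $b$ are unrelated.

In this paper we remove that restriction. We prove the following.

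\begin{quote}\it
Let $m,s,D$ be given. If the prime power $F=p^r$ is sufficiently large, then $1$
and any $m$ of the numbers {\rm(\ref{family})} with $k\le s$ are linearly
independent over every number field $K\subset\C_p$ of degree at most $D$.
\end{quote}

The bound for $F$ does not depend on $p$, on the numerators or on the field, so
all large primes are included. The main result is Theorem \ref{mainI}. It
determines all relations of bounded length between values at points
$x_i\in F^{-1}\Z$ with $|x_i|_p\ge F^{\epsilon}$. For comparison, the conditions
in \cite{Beu} ask roughly for $|x|_p>F^{1/2}$. The statement above is contained
in Corollary \ref{chowlamilnor}. In Theorem \ref{mainII} we deduce linear
independence of values of $p$-adic $L$-series.

Let us also say what is not proved. The bound for $F$ depends on $D$, so we do
not obtain transcendence. It depends on $m$, so we learn nothing about
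$\zeta_p(3)$, which involves $(p-1)/2$ Hurwitz values. The bound is effective but
very large, and we have not computed it.

As in Baker's work on logarithms \cite{Bak}, we give each point its own variable.
Suppose that $S(\vv t)=\sum\beta_{ik}Z_k(t_i)$ has an algebraic value at
$\vv x=(x_1,\ldots,x_m)$. Since $Z_k(t)-Z_k(t+1)$ is rational, $S$ then has
algebraic values on all of $\vv x+\Z^m$. In Section \ref{pade} we use Siegel's
lemma to find a polynomial $P$ of degree $n$ in each $t_i$ such that
$P(\vv t,S(\vv t))$ vanishes to high order at infinity. This function is then
forced to vanish on a grid around $\vv x$. The use of high powers of $S$ follows
the theory of $G$-functions \cite{Bom}. The factorial growth of the Bernoulli
numbers is avoided by working with factorial series, which occur in this context
in \cite{Dia,And,Beu,Kaw}.

The difficulty is that the side of the grid is only a small fraction of $n$. A
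polynomial of degree $n$ can easily vanish there, so a zero estimate based on
degrees gives no contradiction. We show in Section \ref{grid} that a polynomial
{\it of small height} cannot do so, unless the $x_i$ satisfy a linear relation
modulo $1$ with bounded coefficients. This plays the role of Roth's lemma, or of
Faltings' product theorem \cite{Fal}. It allows us to descend to smaller and
smaller linear subspaces until the distribution relations appear.

\section{Arithmetic considerations}
For a vector $\vv h$ we put $|\vv h|=\sum|h_i|$. We write
$(t)_n=t(t+1)\cdots(t+n-1)$ and $d_n=\lcm(1,\ldots,n)$, with $d_0=1$. It is known
that $d_n\le3^n$, see \cite{Han}. Termwise integration shows that
\begin{equation}\label{beta}
d_{a+b+1}\,{a!\,b!\over(a+b+1)!}=d_{a+b+1}\int_0^1v^a(1-v)^b\,dv\in\Z .
\end{equation}
In particular ${n\choose j}$ divides $d_n$. A polynomial in
$\vv u=(u_1,\ldots,u_g)$ is called {\it integer-valued} if it maps $\Z^g$ to
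$\Z$.

\begin{lemma}\label{integervalued}
Let $G$ be integer-valued of degree at most $n$.
\begin{enumerate}
\item For $\vv h\in\Z^g$ we have $G(\vv h+d_n\vv u)\in\Z[\vv u]$. In other words,
$d_n^{|\mu|}\partial^{\mu}G/\mu!$ is integer-valued for every multi-index $\mu$.
\item For $\vv z\in F^{-1}\Z^g$ we have $F^{2n}G(\vv z)\in\Z$.
\end{enumerate}
\end{lemma}

{\bf Proof}. The polynomial $G$ and its integral translates are $\Z$-linear
combinations of products $\prod_i{u_i\choose l_i}$ with $\sum l_i\le n$. The first
assertion follows from
${u\choose l}=\pm{u\over l}\prod_{0<j<l}(1-u/j)$. If $Fz\in\Z$, then
${z\choose l}$ is integral at the primes not dividing $F$, and
$l!F^l{z\choose l}\in\Z$. No prime divides $l!$ more than $l$ times. Hence
$F^{2l}{z\choose l}\in\Z$.
\qed

\begin{lemma}\label{progression}
Let $x\in F^{-1}\Z$, $x\notin\Z$. For all large $J$ the numbers $1/(x+l)$ with
$l\in\Z$, $|l|\le J$, have a common denominator which is at most $F^{9J}$.
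\end{lemma}

{\bf Proof}. Let $G(t)=d_{2J+1}{t+J\choose 2J+1}$. By (\ref{beta}), the polynomial
$G(t)/(t+l)$ is an integer times a product of two binomial coefficients. So
$F^{4J+2}|G(x)|$ is a common denominator, by Lemma \ref{integervalued}. It
remains to note that $d_{2J+1}\le F^{4J+2}$ and that ${x+J\choose2J+1}\to0$ as
$J\to\infty$.
\qed

Let $\cP(n,C)$ be the set of integer-valued polynomials $G$ such that
$$\deg G\le Cn,\qquad |G(\vv u)|\le e^{Cn}\quad\mbox{for all complex $\vv u$ with }
\max_i|u_i|\le n .$$
Over a number field $K$ we define $\cP_K(n,C)$ in the same way. The values on
$\Z^g$ should then be algebraic integers, and the bound should hold for all
conjugates of $G$.

By the maximum principle such a $G$ is bounded by $(er)^{Cn}$ on the polydisc of
radius $rn$, for $r\ge1$. Therefore the following operations preserve these
classes, at the cost of increasing $C$ by an amount independent of $n$:
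\begin{itemize}
\item sums of $e^{O(n)}$ terms, products of $O(1)$ factors, and norms from fields
of degree $O(1)$;
\item substitutions $\vv u\mapsto A\vv u+\vv h$, where $A$ is a fixed integral
matrix and $\vv h$ is an integral vector with $|\vv h|=O(n)$.
\end{itemize}
The polynomials ${u\choose l}$ with $l\le n$ belong to $\cP(n,2)$.

We use {\it Siegel's lemma} in the following form. Consider homogeneous linear
equations in $U$ unknowns, with integer coefficients of absolute value at most
$H\ge1$. If there are at most $U/2$ equations, then there is a non-zero integer
solution whose entries are at most $UH$ in absolute value.

\section{Some identities}
The series $Z_k$ satisfy
\begin{eqnarray}
Z_k(t)-Z_k(t+1)&=&t^{-k},\label{shift}\\
Z_k(1-t)&=&(-1)^{k+1}Z_k(t),\label{reflection}\\
\sum_{j=0}^{b-1}Z_k\left({t+j\over b}\right)&=&b^kZ_k(t)\qquad(b\ge1).
\label{distribution}
\end{eqnarray}
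For $k=2$, equation (\ref{shift}) is the recurrence for the Bernoulli numbers, see
\cite[Section 4]{Beu}. The general case follows from $Z_k'=-kZ_{k+1}$. Equation
(\ref{shift}) has only one solution in $t^{-1}\Q[[1/t]]$, and this implies the
other two identities. All three hold $p$-adically for $|t|_p>1$.

We shall expand our series in terms of
$$E_l(t)={l!\over(t)_l}\in t^{-l}\,\Z[[1/t]],\qquad l\ge0.$$

\begin{lemma}\label{factorial}
We have $E_iE_j=\sum_{l\ge i+j}c_{ijl}E_l$ and $Z_k=\sum_{l\ge1}z_{kl}E_l$, where
all coefficients lie in $[0,1]$, and where $d_lc_{ijl}$ and $d_l^kz_{kl}$ are
integers.
\end{lemma}

{\bf Proof}. The $r$-th forward difference of $1/(t)_i$ is
$(-1)^r(i)_r/(t)_{i+r}$. Newton's formula therefore gives the formal identity
\begin{equation}\label{newton}
{1\over(t-w)_i}=\sum_{r\ge0}{(w)_r(i)_r\over r!\,(t)_{i+r}} .
\end{equation}
For the first assertion we may assume $i,j\ge1$. Replace $(t,w)$ by $(t+j,j)$ and
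multiply by $i!j!/(t)_j$. With $l=i+j+r$ we find
$$c_{ijl}=j{i+r-1\choose r}{i!\,(j+r-1)!\over l!}
\le{i+r\choose i}\Big/{l\choose i}\le1 .$$
By (\ref{beta}) we have $d_lc_{ijl}\in\Z$.

Now take $i=1$ in (\ref{newton}) and compare coefficients of $w^{k-1}$. We get
$$t^{-k}=\sum_{l\ge1}a_l\,{l!\over(t)_{l+1}}
=\sum_{l\ge1}{a_l\over l}\bigl(E_l(t)-E_l(t+1)\bigr),$$
where $a_l$ is the coefficient of $w^{k-1}$ in $(w)_l/l!$. Hence $z_{kl}=a_l/l$.
The polynomial $(w)_l/l!$ is integer-valued, and its coefficients are
non-negative with sum $1$. So $0\le a_l\le1$ and $d_l^{k-1}a_l\in\Z$.
\qed

Put $E_{\vv l}=E_{l_1}(t_1)\cdots E_{l_m}(t_m)$. Every power series in
$1/t_1,\ldots,1/t_m$ has a unique expansion in the $E_{\vv l}$.

\begin{corollary}\label{products}
Let $\sum f_{\vv l}E_{\vv l}$ be the product of some $E_{\vv j}$ and at most $M$
factors $Z_k(t_i)$ with $k\le s$. For $|\vv l|\le l$ we have
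$d_l^{(s+1)M}f_{\vv l}\in\Z$ and $|f_{\vv l}|\le(l+1)^{2M}$.
\end{corollary}

{\bf Proof}. Consider the coefficients with $|\vv l|\le l$. After multiplication
by $Z_k(t_i)$ each of them is a sum of at most $(l+1)^2$ of the previous ones,
multiplied by numbers in $[0,1]$ whose denominators divide $d_l^{s+1}$.
\qed

Next we describe the expected relations. Let $x\in\Q$ with $|x|_p>1$. By
(\ref{shift}) the class of $Z_k(x)$ modulo $\Q$ depends only on $x$ modulo $\Z$.
Equations (\ref{reflection}) and (\ref{distribution}) show that for every non-zero
integer $b$,
\begin{equation}\label{kubert}
Z_k(x)\equiv\sgn(b)\,b^{-k}\sum_{z\in\Q/\Z,\ bz\equiv x}Z_k(z)\pmod{\Q}.
\end{equation}
We call a linear combination $\sum_{i=1}^m\sum_{k=2}^s\beta_{ik}Z_k(x_i)$
{\it trivial} if there are non-zero integers $b_1,\ldots,b_m$ such that
\begin{equation}\label{trivial}
\sum_{i\,:\ b_iz\equiv x_i}\sgn(b_i)\,b_i^{-k}\beta_{ik}=0
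\qquad\mbox{for all $k$ and all }z\in\Q/\Z .
\end{equation}
This means that all terms cancel after substitution of (\ref{kubert}). So a
trivial combination with coefficients in a field $K$ has its value in $K$.

\begin{lemma}\label{primitive}
Suppose that all $x_i$ have exact denominator $F$, and that
$x_i\not\equiv\pm x_j$ modulo $\Z$ for $i\ne j$. Then a trivial combination has
all its coefficients equal to zero.
\end{lemma}

{\bf Proof}. Write $|b_i|=b_i'b_i''$, where $b_i'$ divides a power of $F$ and
$b_i''$ is prime to $F$. The orders of the solutions $z\in\Q/\Z$ of
$b_iz\equiv x_i$ are precisely the numbers $Fb_i'c$ with $c\mid b_i''$. Fix $k$
and suppose that some $\beta_{ik}$ is non-zero. Choose such an $i$ with $b_i''$
maximal, and a solution $z$ of order $Fb_i'b_i''$. If also $b_jz\equiv x_j$ and
$\beta_{jk}\ne0$, then $b_j'=b_i'$ and $b_j''=b_i''$. Hence $x_j\equiv\pm x_i$,
and so $j=i$. Thus (\ref{trivial}) has exactly one non-zero term, which is
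impossible.
\qed

By (\ref{shift}) the difference $Z_k(t+b)-Z_k(t)$ is a rational function for every
$b\in\Z$. The following criterion should be read in this sense.

\begin{lemma}\label{summable}
Let $b_1,\ldots,b_m$ be non-zero integers and $r$ a positive integer. Suppose that
$$\sum_{i,k}\beta_{ik}\bigl(Z_k(x_i+b_iv+b_ir)-Z_k(x_i+b_iv)\bigr)
=\rho(v+r)-\rho(v)$$
for a rational function $\rho$. Then {\rm(\ref{trivial})} holds.
\end{lemma}

{\bf Proof}. Expand both sides in partial fractions, and add up the coefficients
of $(v+c)^{-k}$ over all $c$ in a given class $z\in\Q/\Z$. On the right we get
$0$. If $b_i>0$, the bracket on the left equals
$-\sum_{l=0}^{b_ir-1}(x_i+b_iv+l)^{-k}$. If $b_i<0$, it equals
$\sum_{l=b_ir}^{-1}(x_i+b_iv+l)^{-k}$. In both cases the numbers $(x_i+l)/b_i$ run
exactly $r$ times through the classes $z$ with $b_iz\equiv x_i$. So on the left we
get $-r$ times the sum in (\ref{trivial}).
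\qed

\section{Polynomials which vanish on a grid}\label{grid}
The polynomial ${\vv c\cdot\vv u+l\choose n}$, with $\vv c$ and $l$ integral, can
vanish on a large part of $\vv y+\Z^g$ when $\vv c\cdot\vv y\in\Z$. We show that
such a relation is necessary for any polynomial of comparable size.

\begin{proposition}\label{roth}
Given $g\ge1$ and $C\ge1$ there is a number $B$ with the following property. Let
$\vv y\in\Q^g$. Suppose that for all large $n$ there is a non-zero
$G\in\cP(n,C)$ such that
$$G(\vv y+\vv h)=0\qquad\mbox{for all $\vv h\in\Z^g$ with }|\vv h|\le n/C .$$
Then $\vv c\cdot\vv y\in\Z$ for some $\vv c\in\Z^g$ with $0<|\vv c|\le B$.
\end{proposition}

{\bf Proof}. Implied constants depend only on $g$ and $C$. The integer $n$ is
large in terms of $g$, $C$ and $\vv y$. The first two steps follow the zero
estimates of Masser--W\"ustholz and Philippon \cite{MW,Phi}. In the last two we
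bound heights by means of an algebraic dependence relation, a device familiar from
the effective Nullstellensatz \cite{Jel,DKS}.

\medskip
{\it Step 1: a component with many translates}. Let $T=[n/(Cg^2)]$ and
$\Sigma_r=\{0,1,\ldots,rT\}^g$. For $0\le r\le g$ put
$$X_r=\{\vv u\in\C^g:\ G(\vv u+\vv h)=0\mbox{ for all }\vv h\in\Sigma_r\}.$$
This set contains $\vv y+\Sigma_{g-r}$. Let $\delta_r$ be the largest dimension of
an irreducible subvariety of $X_r$ which meets $\vv y+\Sigma_{g-r}$. Since
$g-1\ge\delta_0\ge\cdots\ge\delta_g\ge0$, there is an $r<g$ with
$\delta_r=\delta_{r+1}$. Call this number $\delta$ and put $f=g-\delta\ge1$.

Choose an irreducible $V\subset X_{r+1}$ of dimension $\delta$ which meets
$\vv y+\Sigma_{g-r-1}$. For $\vv h\in\Sigma_1$ the translate $V+\vv h$ lies in
$X_r$ and meets $\vv y+\Sigma_{g-r}$. It is therefore an irreducible component of
$X_r$. Let $V_1,\ldots,V_{\nu}$ be the distinct varieties among these translates.

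We now choose $\Z$-linear combinations $G_1,\ldots,G_f$ of the polynomials
$G(\vv u+\vv h)$, $\vv h\in\Sigma_r$, with the following property. Every component
of $G_1=\cdots=G_i=0$ which contains some $V_j$ has codimension $i$. Suppose this
has been done up to some $i<f$. By B\'ezout's inequality there are at most
$(Cn)^i$ such components. None of them lies in $X_r$, since each properly contains
a component of $X_r$. We need a $G_{i+1}$ which vanishes identically on none of
them. So its coefficient vector has to avoid at most $(Cn)^g$ hyperplanes, and we
can take its entries between $0$ and $(Cn)^g$.

Thus $G_1,\ldots,G_f\in\cP(n,O(1))$, and each $V_j$ is a component of
$G_1=\cdots=G_f=0$. In particular $\nu\le(Cn)^f$.

\medskip
{\it Step 2: the component is linear}. Let $\Lambda=\{\vv h\in\Z^g:V+\vv h=V\}$.
Since $V$ is algebraic, it is stable under $\Lambda\otimes\C$. So $\Lambda$ has
rank at most $\delta$. By the box principle, $\Lambda$ has at least
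$(T+1)^g/\nu\gg n^{\delta}$ points in $[-T,T]^g$. A subspace of dimension less than
$\delta$ contains only $O(n^{\delta-1})$ integral points of this cube. Hence these
points span a space of dimension $\delta$, and $V$ is a translate of
$\Lambda\otimes\C$.

It also follows that $\Lambda$ has a fundamental domain of diameter $O(n)$. A
comparison of volumes now gives $\det\Lambda=O(1)$. So $\Lambda$ belongs to a
finite set of lattices which depends only on $g$ and $C$. Consequently the lattice
$\Lambda^{\perp}$ of integral vectors orthogonal to $\Lambda$ has a basis of
vectors of length $O(1)$. Let $\vv c$ be one of them, and let $q$ be the
denominator of $\vv c\cdot\vv y$. It suffices to prove that $q=O(1)$.

Renumber the variables so that $u_1,\ldots,u_{\delta}$ are coordinates on $V$.
Vectors of $\Sigma_1$ whose first $\delta$ entries vanish give distinct translates.
Hence
\begin{equation}\label{many}
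\nu\ge(T+1)^f\gg n^f .
\end{equation}

{\it Step 3: a dependence relation}. For $\vv c'\in\Lambda^{\perp}$ the polynomial
$$G_0(\vv u)={\vv c\cdot\vv u\choose n}+\vv c'\cdot\vv u$$
has a constant value $\gamma_j$ on $V_j$. Each equality $\gamma_i=\gamma_j$ with
$i\ne j$ confines $\vv c'$ to an affine hyperplane in $\Lambda^{\perp}\otimes\Q$.
So we can choose $\vv c'$ of length $O(\nu^2)$ such that the $\gamma_j$ are
distinct. Then $G_0\in\cP(n,O(1))$.

We can compute $\gamma_j$ at a point of $\vv y+\Z^g$. There the binomial
coefficient has a denominator divisible by $q^n$, whereas the denominator of the
second term divides that of $\vv y$. As $n$ is large, $\gamma_j$ is a rational
number whose denominator is divisible by $q^n$.

For a positive integer $H$ consider the $n^{\delta}H^{g+1}$ products
\begin{equation}\label{monomials}
\prod_{i=1}^{\delta}{u_i\choose a_i}{u_i\choose n}^{l_i}\cdot
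G_0^{k_0}G_1^{k_1}\cdots G_f^{k_f},\qquad 0\le a_i<n,\quad 0\le l_i,k_i<H .
\end{equation}
Each has at most $(g+1)H$ factors, all in $\cP(n,O(1))$. Choose an integer
$\kappa=O(1)$ such that the factors have degree less than $\kappa n/(g+1)$. The
products then have degree less than $\kappa nH$.

A polynomial of degree less than $\kappa nH$ is zero if, at each point of
$\{0,\ldots,n-1\}^g$, all its Taylor coefficients of order less than $\kappa H$ in
each variable vanish. These are $(\kappa nH)^g$ conditions. For the products
(\ref{monomials}) these Taylor coefficients are at most $e^{O(nH)}$ in absolute
value, by Cauchy's inequality. They have the common denominator
$d_{\kappa n}^{\,g\kappa H}=e^{O(nH)}$, as one sees by applying Lemma
\ref{integervalued}(1) to each factor separately.

Take $H=2\kappa^gn^f$. Then there are twice as many products as conditions. By
Siegel's lemma the products (\ref{monomials}) satisfy a non-trivial linear relation
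with integer coefficients of absolute value at most $e^{O(nH)}$.

\medskip
{\it Step 4: the denominator is bounded}. Write this relation as
$$\sum_{\vv k}A_{\vv k}(u_1,\ldots,u_{\delta},G_0)\,G_1^{k_1}\cdots G_f^{k_f}=0 .$$
The polynomials $\prod_i{u_i\choose a_i}{u_i\choose n}^{l_i}$ have distinct leading
monomials. So not all polynomials $A_{\vv k}(u_1,\ldots,u_{\delta},Y)$ are zero.
Choose a non-zero one with $|\vv k|$ minimal.

In the local ring of $\C[\vv u]$ at the prime ideal of $V_j$, the elements
$G_1,\ldots,G_f$ form a system of parameters. Such a system is analytically
independent \cite[Theorem 14.5]{Mat}. This means that a homogeneous form over the
local ring which vanishes at $(G_1,\ldots,G_f)$ has all its coefficients in the
maximal ideal. We view our relation as a form of degree $|\vv k|$ by absorbing the
terms of higher degree into the coefficients. This changes the coefficients only by
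elements of the maximal ideal. We conclude that
$A_{\vv k}(u_1,\ldots,u_{\delta},\gamma_j)$ vanishes identically, for every $j$.

Expand $A_{\vv k}$ in the polynomials $\prod_i{u_i\choose a_i}{u_i\choose n}^{l_i}$
and take a non-zero coefficient. This is a polynomial in $\Z[Y]$ of height at most
$e^{O(nH)}$, and it vanishes at $\gamma_1,\ldots,\gamma_{\nu}$. By Gauss's lemma
its leading coefficient is divisible by $q^{n\nu}$. Using (\ref{many}) we find
$\log q\ll H/\nu\ll1$.
\qed

\section{Pad\'e approximations}\label{pade}
We fix positive integers $m,D$, an integer $s\ge2$ and a number $\epsilon>0$. In
this section and the next we consider the following situation.

\begin{quote}
(H)\quad $p$ is a prime, $F\ge2$ is an integer, and $\vv x\in F^{-1}\Z^m$ satisfies
$|x_i|_p\ge F^{\epsilon}$ for all $i$. Further, $K\subset\C_p$ is a number field of
degree at most $D$, the $\beta_{ik}$ are integers of $K$, and
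$$S(\vv t)=\sum_{i=1}^m\sum_{k=2}^s\beta_{ik}Z_k(t_i)\qquad\mbox{satisfies}\qquad
S(\vv x)\in K .$$
\end{quote}

By an {\it affine map} we mean a map $\lambda:\Q^g\to\Q^m$ of the form
$\lambda(\vv u)=A\vv u+\alpha$, with $A$ an integral matrix and $\alpha\in\Q^m$.
The letter $C$ denotes constants, not always the same, which depend only on
$m,s,D,\epsilon$ and on the affine map under consideration. It is essential that
they do not depend on the data in (H). The integer $n$ is always large in terms of
everything else, including those data. We put
$$N=\lceil5mD/\epsilon\rceil,\qquad M=2DN^m .$$

\begin{proposition}\label{remainder}
Assume {\rm(H)}. For large $n$ there is a non-zero polynomial $P(\vv t,X)$, of
degree at most $n$ in each $t_i$ and at most $M$ in $X$, with the following
properties.
\begin{enumerate}
\item Its coefficients with respect to $X$ belong to $\cP(n,C)$.
\item For all $\vv t\in\C_p^m$ with $F^{\epsilon}\le|t_i|_p\le F$ we have
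$$|P(\vv t,S(\vv t))|_p\le e^{Cn}F^{(m-5mD)n}.$$
\end{enumerate}
\end{proposition}

{\bf Proof}. We look for integers $\pi_{\vv j,h}$, not all zero, such that in
$$\Phi=\sum_{\vv j\in\{0,\ldots,n\}^m}\ \sum_{h=0}^M\pi_{\vv j,h}E_{\vv j}S^h$$
the coefficient of $E_{\vv l}$ vanishes whenever $|\vv l|<Nn$. Multiply these
equations by $d_{Nn}^{(s+1)M}$ and express them in an integral basis of $K$. We get
at most $D(Nn)^m$ equations. By Corollary \ref{products} their coefficients are
rational integers, of absolute value at most $e^{Cn}$ when $n$ is large. There are
more than twice as many unknowns. So Siegel's lemma gives a solution with
$|\pi_{\vv j,h}|\le e^{Cn}$. We put
$$P(\vv t,X)=\prod_{i=1}^m{d_n(t_i)_n\over n!}\ \sum_{\vv j,h}\pi_{\vv j,h}
E_{\vv j}X^h .$$
The first property and the degree bounds follow from
$${d_n(t)_n\over n!}E_j(t)=d_n{n\choose j}^{-1}{t+n-1\choose n-j}.$$

As a power series in the $1/t_i$, the series $\Phi$ has no terms of degree less than
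$Nn$. By Corollary \ref{products} its coefficients in degree $l$ have $p$-adic
absolute value at most $|d_l|_p^{-(s+1)M}\le l^{(s+1)M}$. In the given region we
therefore have
$$|\Phi(\vv t)|_p\le\max_{l\ge Nn}\ l^{(s+1)M}F^{-\epsilon l}\le e^nF^{-5mDn}.$$
Finally $|(t_i)_n/n!|_p\le F^np^{n/(p-1)}\le(2F)^n$.
\qed

We shall need to restrict $P$ to an affine subspace through $\vv x$. Since $P$ may
vanish identically there, we first move the subspace a little and then take a
derivative of bounded order.

\begin{proposition}\label{vanishing}
For every affine map $\lambda$ there are constants $C$ and $F_1$, independent of the
data in {\rm(H)}, with the following property. Assume {\rm(H)}, with $F\ge F_1$ and
$\vv x=\lambda(\vv y)$ for some $\vv y\in\Q^g$. For large $n$ there are a vector
$\vv j\in\Z^m$ with $|\vv j|\le n$ and a non-zero polynomial $Q(\vv u,X)$, of degree
at most $M$ in $X$ and with coefficients in $\cP(n,C)$, such that
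$$Q\bigl(\vv y+\vv h,\ S(\lambda(\vv y+\vv h)+\vv j)\bigr)=0
\qquad\mbox{for all $\vv h\in\Z^g$ with }|\vv h|\le n/C .$$
\end{proposition}

{\bf Proof}. Let $J=[n/(9msM)]$. Consider $P(\lambda(\vv u)+\vv v,X)$ as a
polynomial in $\vv v$ over the field $\Q(\vv u,X)$. It is non-zero and has degree at
most $n$ in each $v_i$. So for some integer $j_1\in[0,J/2]$ the factor $v_1-j_1$
occurs in it at most $2n/J$ times. Divide by that power, put $v_1=j_1$, and repeat
with $v_2,\ldots,v_m$. We find an integral vector $\vv j\in[0,J/2]^m$ and a
multi-index $\mu$ with $|\mu|\le2mn/J\le C$ such that
$$(\partial_{\vv t}^{\mu}P)(\lambda(\vv u)+\vv j,X)\ne0 .$$
For this $\vv j$ we take $|\mu|$ minimal. With $q$ a common denominator of $\alpha$,
put
$$P^*=d_{mn}^{|\mu|}\,\partial_{\vv t}^{\mu}P/\mu!,\qquad
Q(\vv u,X)=q^{2mn}P^*(\lambda(\vv u)+\vv j,X).$$
By Lemma \ref{integervalued} and Cauchy's inequality, both polynomials have their
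coefficients in $\cP(n,C)$.

Let $\vv h\in\Z^g$ satisfy $|A\vv h|\le J/2$, and put
$$\vv z=\lambda(\vv y+\vv h)+\vv j=\vv x+A\vv h+\vv j,\qquad
\xi=P^*(\vv z,S(\vv z)).$$
We must show that $\xi=0$. By the minimality of $|\mu|$, all derivatives of $P$ with
respect to $\vv t$ of order less than $|\mu|$ vanish at $\vv t=\vv z$, identically
in $X$. Hence $\xi$ equals $d_{mn}^{|\mu|}$ times the coefficient of
$(\vv t-\vv z)^{\mu}$ in the Taylor expansion of $P(\vv t,S(\vv t))$. The closed
$p$-adic unit polydisc around $\vv z$ lies in the region of Proposition
\ref{remainder}. By the $p$-adic Cauchy inequality,
\begin{equation}\label{upper}
|\xi|_p\le e^{Cn}F^{(m-5mD)n}.
\end{equation}

On the other hand, by (\ref{shift}) the difference $S(\vv z)-S(\vv x)$ is a sum of
terms $\pm\beta_{ik}(x_i+l)^{-k}$ with $|l|\le J$, each occurring at most once. So
$S(\vv z)\in K$, and its conjugates are bounded independently of $n$. Let $q_0$ be
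a denominator of $S(\vv x)$. By Lemma \ref{progression} the number $S(\vv z)$ has a
denominator which is at most $q_0F^{9msJ}$. By Lemma \ref{integervalued}(2) the
number $\xi$ then has a denominator which is at most
$$F^{2mn}\bigl(q_0F^{9msJ}\bigr)^M\le q_0^MF^{(2m+1)n}.$$
The conjugates of $\xi$ are at most $e^{Cn}$ in absolute value. A non-zero integer
$\eta$ of $K$ satisfies $|\eta|_p\ge|N_{K/\Q}\,\eta|^{-1}$. Therefore $\xi\ne0$
would imply
$$|\xi|_p\ge e^{-Cn}F^{-(2m+1)Dn}.$$
Since $5mD-m-(2m+1)D\ge1$, this contradicts (\ref{upper}) when $F>e^{2C}$.
\qed

\section{Application I}
We can now determine the short relations between Hurwitz zeta-values.

\begin{theorem}\label{mainI}
Given $m,s,D$ and $\epsilon>0$ there is a number $F_0$ with the following property.
Let $p$ be a prime, let $F\ge F_0$ be an integer, and let
$x_1,\ldots,x_m\in F^{-1}\Z$ satisfy $|x_i|_p\ge F^{\epsilon}$. Let $K\subset\C_p$
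be a number field of degree at most $D$, and let $\beta_{ik}\in K$. Then
$$\sum_{i=1}^m\sum_{k=2}^s\beta_{ik}Z_k(x_i)$$
belongs to $K$ if and only if this combination is trivial in the sense of
{\rm(\ref{trivial})}.
\end{theorem}

{\bf Proof}. We have already seen that trivial combinations lie in $K$. For the
converse we may clear denominators and assume (H). We prove the following statement
by induction on $g$.

\begin{quote}\it
For every affine map $\lambda:\Q^g\to\Q^m$ there is a number $F(\lambda)$ such that
the combination is trivial whenever {\rm(H)} holds with $F\ge F(\lambda)$ and
$\vv x\in\lambda(\Q^g)+\Z^m$.
\end{quote}

The theorem is the case where $\lambda$ is the identity. If $g=0$, or more
generally if a row of $A$ is zero, then some $x_i$ has bounded denominator. This
contradicts $|x_i|_p\ge F^{\epsilon}$ for large $F$, and there is nothing to prove.

So we may fix $\vv w\in\Z^g$ such that all entries $b_i$ of $A\vv w$ are non-zero.
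Translation of $\vv x$ by an integral vector affects neither (H) nor triviality.
Hence we may assume that $\vv x=\lambda(\vv y)$. Suppose that the combination is not
trivial and that $F\ge F_1$. For large $n$ let $\vv j$ and $Q$ be as in Proposition
\ref{vanishing}. Our aim is to eliminate $X$.

Put $\tilde S(\vv u)=S(\lambda(\vv u)+\vv j)$. By (\ref{shift}) the differences
$$U_r(\vv u)=\tilde S(\vv u+r\vv w)-\tilde S(\vv u),\qquad r=1,2,\ldots,$$
belong to $K(\vv u)$. Let $\sigma$ be the automorphism of $K(\vv u)[X]$ given by
$\vv u\mapsto\vv u+\vv w$ and $X\mapsto X+U_1(\vv u)$. Then
$$\sigma^rQ=Q(\vv u+r\vv w,\ X+U_r(\vv u)).$$

We claim that $Q$ and $\sigma^rQ$ are coprime in $K(\vv u)[X]$ for some $r$ with
$1\le r\le M^2+1$. Otherwise there is, for each such $r$, a pair of monic
irreducible factors $Q_1,Q_2$ of $Q$ with $\sigma^rQ_1=Q_2$. There are at most $M^2$
pairs, so one of them occurs twice. Hence $\sigma^rQ_1=Q_1$ for some $r\ge1$. Write
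$Q_1=X^a-a\rho(\vv u)X^{a-1}+\cdots$. Comparison of the coefficients of $X^{a-1}$
gives
$$U_r(\vv u)=\rho(\vv u+r\vv w)-\rho(\vv u).$$
Choose $\vv w'\in\Q^g$ such that $\rho$ is regular at $\vv y+\vv w'$. Substitute
$\vv u=\vv y+v\vv w+\tau\vv w'$, expand in $K(v)((\tau))$, and take the coefficient
of $\tau^0$. The left hand side is regular at $\tau=0$, because the $b_i$ are
non-zero. We obtain the hypothesis of Lemma \ref{summable} for the point
$\vv x+\vv j$. So the combination is trivial, contrary to our assumption. This
proves the claim.

Fix $r$ as in the claim. The function $U_r$ is a sum of at most $C$ terms
$\pm\beta_{ik}(\lambda_i(\vv u)+j_i+l)^{-k}$ with $|l|\le C$. So there is a non-zero
$\theta\in\Z[\vv u]$, of degree at most $C$ and height at most $n^C$, such that
$\theta U_r$ is a polynomial whose coefficients are integers of $K$. For large $n$
the polynomial $Q'=\theta^M\sigma^rQ$ has its coefficients in $\cP_K(n,C)$.

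Let $\Delta(\vv u)$ be the resultant of $Q$ and $Q'$ with respect to $X$. If $Q$ does
not involve $X$ we take $\Delta=Q$ instead. Then $\Delta$ is a non-zero element of
$\cP_K(n,C)$. By Proposition \ref{vanishing}, applied to $\vv h$ and $\vv h+r\vv w$,
both $Q$ and $Q'$ vanish at the points $(\vv y+\vv h,\tilde S(\vv y+\vv h))$ with
$|\vv h|\le n/C$. Hence $\Delta(\vv y+\vv h)=0$ for these $\vv h$.

We now apply Proposition \ref{roth} to $G=N_{K/\Q}\,\Delta$. It shows that
$\vv c\cdot\vv y\in\Z$ for some integral $\vv c$ with $0<|\vv c|\le B$, where $B$
depends only on $m,s,D,\epsilon$ and $\lambda$. For each of these finitely many
$\vv c$, the set of $\vv y\in\Q^g$ with $\vv c\cdot\vv y\in\Z$ is a finite union of
rational affine hyperplanes modulo $\Z^g$. Therefore
$\vv x\in\lambda'(\Q^{g-1})+\Z^m$, where $\lambda'$ belongs to a finite list of
affine maps which does not depend on the data in (H). By the induction hypothesis we
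get a contradiction as soon as $F$ exceeds $F_1$ and all $F(\lambda')$.
\qed

\begin{corollary}\label{chowlamilnor}
Let $F\ge F_0(m,s,D,\epsilon)$ be divisible by a prime power $p^r\ge F^{\epsilon}$.
Let $0<a_1<\cdots<a_m<F/2$ be integers prime to $F$. Then the $p$-adic numbers
$$1,\qquad Z_k(a_i/F)\quad(1\le i\le m,\ 2\le k\le s)$$
are linearly independent over every number field $K\subset\C_p$ of degree at most
$D$.
\end{corollary}

{\bf Proof}. Combine Theorem \ref{mainI} with Lemma \ref{primitive}.
\qed

In particular, none of these zeta-values is algebraic of degree at most $D$. The
same holds for the quotient of any two of them, and for any rational linear
combination of them whose coefficients are not all zero.

\section{Application II}
A value $L_p(k,\chi)$ is a long combination of Hurwitz zeta-values. When $\chi$ is
highly ramified at $p$, a trace cuts it down to a short one. We write
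$\mu_{p^{\infty}}$ for the group of roots of unity of $p$-power order.

\begin{theorem}\label{mainII}
Let $p$ be a prime, let $f$ be a positive integer prime to $p$, and let $m,s,D$ be
given. The following holds for all sufficiently large $r$. Let
$\chi_1,\ldots,\chi_m$ be distinct even primitive characters of conductor $fp^r$.
Let $K\subset\C_p$ be a number field of degree at most $D$, and let
$\beta_{ik}\in K$ be not all zero. Then
$$\sum_{i=1}^m\sum_{k=2}^s\beta_{ik}L_p(k,\chi_i)\ \notin\ K(\mu_{p^{\infty}}).$$
\end{theorem}

{\bf Proof}. In this proof `bounded' means bounded in terms of $p,f,m,D$. First
adjoin to $K$ the roots of unity of order $2p(p-1)\varphi(f)$. Let $K_v$ be the
closure of the resulting field in $\C_p$. Then adjoin the elements of
$\mu_{p^{\infty}}\cap K_v$ as well. This does not change $K_v$, and the degree of $K$
remains bounded.

If $\zeta$ generates $\mu_{p^{\infty}}\cap K_v$, then the polynomials
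$X^{p^j}-\zeta$ are irreducible over $K_v$. So the normalised trace
$\tau:K_v(\mu_{p^{\infty}})\to K_v$ kills every element of $\mu_{p^{\infty}}$ which
is not in $K$. In particular $\tau$ maps $K(\mu_{p^{\infty}})$ to $K$.

Let $F=fp^r$ and $\psi_k=\sum_i\beta_{ik}\chi_i$. Suppose that the sum in the theorem
lies in $K(\mu_{p^{\infty}})$. Multiply it by any $\eta\in\mu_{p^{\infty}}$ and apply
$\tau$. By formula (\ref{Lvalue}) of the Appendix we obtain
\begin{equation}\label{trace}
\sum_{k=2}^s\ \sum_{0<a<F/2\atop\gcd(a,F)=1}2F^{-k}\omega(a)^{k-1}\,
\tau(\eta\psi_k(a))\,Z_k(a/F)\ \in\ K .
\end{equation}
All coefficients here lie in $K$. The number $\eta\chi_i(a)$ is the product of a root
of unity in $K$ and an element of $\mu_{p^{\infty}}$. So $\tau(\eta\chi_i(a))=0$
unless $\eta\chi_i(a)$ is one of the boundedly many roots of unity in $K$.

Since $\chi_i$ is primitive, it is injective on the cyclic $p$-group of residue
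classes which are $1$ modulo $fp^2$. Hence its kernel has bounded order. It follows
that only a bounded number of $a$ contribute to (\ref{trace}). For large $r$,
Corollary \ref{chowlamilnor} with $\epsilon=1/2$ shows that $\tau(\eta\psi_k(a))=0$
for all $a$ and $k$. This holds for every $\eta$, and the trace form is
non-degenerate. Therefore $\psi_k=0$ for all $k$. As distinct characters are linearly
independent, all $\beta_{ik}$ are zero.
\qed

\section{Appendix: $p$-Adic Hurwitz series}
We use the conventions of \cite[Ch.~5]{Was} and \cite{Beu}. Let $\omega$ be the
Teichm\"uller character and $\langle a\rangle=a/\omega(a)$. For $p\mid F$ and
$p\nmid a$ the $p$-adic Hurwitz zeta-function is given by
$$H_p(k,a,F)={\langle a\rangle^{1-k}\over F(k-1)}\sum_{j\ge0}{1-k\choose j}B_j
\left({F\over a}\right)^j .$$
For integers $k\ge2$ this can be written as
$$H_p(k,a,F)=F^{-k}\omega(a)^{k-1}Z_k(a/F).$$
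The series called $R$ and $T$ in \cite{Beu} are $-Z_2$ and $2Z_3$.

Let $\chi$ be a Dirichlet character modulo $F$, where $p\mid F$, and $4\mid F$ if
$p=2$. Then $L_p(k,\chi)$ is the sum of $\chi(a)H_p(k,a,F)$ over the integers
$0<a<F$ which are prime to $F$. If $\chi$ is even, the terms for $a$ and $F-a$ are
equal by (\ref{reflection}). Hence
\begin{equation}\label{Lvalue}
L_p(k,\chi)=2F^{-k}\sum_{0<a<F/2\atop\gcd(a,F)=1}\chi(a)\,\omega(a)^{k-1}Z_k(a/F).
\end{equation}

\end{document}
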